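\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\bar\partial}
\newcommand{\tO}{\widetilde O}

\title{\bf Long-time asymptotics and blow-up for the integrable nonlocal Lakshmanan--Porsezian--Daniel equation with arbitrary winding and discrete spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the nonlocal Lakshmanan--Porsezian--Daniel equation with Schwartz initial data that have simple eigenvalues and no spectral singularities. The existing long-time analysis excludes eigenvalues and requires $|\Im\vartheta|<1/6$, where $\Im\vartheta$ measures the winding of the scattering data. We remove both restrictions. The solution is written as a quotient whose numerator and denominator are explicit up to $O(t^{-1+\epsilon})$ times their natural size. Under the earlier hypotheses this gives a single remainder $o(t^{-1})$ in place of nine larger ones. The formula is uniform across soliton rays and across resonances between stationary points, and there it yields two criteria for blow-up. In particular, without eigenvalues the usual three-wave asymptotics hold whenever $|\Im\vartheta|<1/2$, and the constant $1/2$ is optimal.
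\end{abstract}

\noindent\emph{Key words:} Riemann--Hilbert problem; nonlocal Lakshmanan--Porsezian--Daniel equation; long-time asymptotics; blow-up.

\section{Introduction}

The nonlocal nonlinear Schr\"odinger (NLS) equation of Ablowitz and Musslimani \cite{AM} comes from the AKNS system through the $PT$-symmetric reduction $p(x,t)=q^*(-x,t)$. The same reduction of a fourth-order flow gives a nonlocal version \cite{Liu,XT} of the Lakshmanan--Porsezian--Daniel (LPD) equation \cite{LPD}:
\begin{gather}
q_t+\tfrac i2q_{xx}-iq^2p-\delta H[q]=0,\qquad q(\cdot,0)=q_0\in\mathcal S(\R),\label{lpd}\\
H[q]=-iq_{xxxx}+6ipq_x^2+4iqq_xp_x+8ipqq_{xx}+2iq^2p_{xx}-6ip^2q^3.\notag
\end{gather}
Here $\delta>0$ is fixed, $*$ denotes complex conjugation, and $\mathcal S$ is the Schwartz space.

Long-time asymptotics for such equations are extracted from a Riemann--Hilbert (RH) problem by the steepest descent method of Deift and Zhou \cite{DZ}. In the nonlocal setting the product of the two reflection coefficients $r_1,r_2$ is not real. The exponent
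\begin{equation}\label{theta}
\vartheta(\lambda)=-\frac1{2\pi}\ln\bigl(1-r_1(\lambda)r_2(\lambda)\bigr),\qquad \vartheta\text{ continuous on }\R,\quad\vartheta(-\infty)=0,
\end{equation}
is therefore complex, and its imaginary part changes the rate of decay.

For the nonlocal NLS equation this effect was found by Rybalko and Shepelsky \cite{RS1}, who assumed $|\Im\vartheta|<1/2$ and no eigenvalues; see \cite{HFX} for the nonlocal mKdV equation. Li, Yang and Fan \cite{LYF} kept this bound and allowed equally many eigenvalues in the two half-planes. For step-like data, larger winding is treated in \cite{RS2} under an interlacing hypothesis, by which each extra turn is compensated by an eigenvalue. Step-like data for the nonlocal LPD equation are studied in \cite{ZTZ}. The work closest to ours is that of Peng and Chen \cite{PC}. They treat \eqref{lpd} in the sector with three stationary points, assuming that there are no eigenvalues and that $|\Im\vartheta|<1/6$.

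We drop these two assumptions and also treat the sectors with one stationary point. The main device is to redistribute integers among the exponents at the stationary points and the eigenvalues, according to a minimum principle. It is modelled on the Fisher--Hartwig representations of Toeplitz symbols \cite{BT,DIK}; at an eigenvalue it is the pole inversion of \cite{DKKZ}. We also use parametrices with a variable exponent \cite{KKMST,Koz}, $\dbar$ extensions \cite{DM}, and a reduction to principal parts on circles in the spirit of \cite{GL}.

Let $s_{11},s_{22}$ be the diagonal scattering coefficients of $q_0$ (Section 2). Our standing assumption is
\begin{itemize}
\item[(A)] $s_{11}$ and $s_{22}$ have no real zeros, and their nonreal zeros are simple.
\end{itemize}
These zeros are the eigenvalues. They form a finite set $Z=Z_+\cup Z_-$ with $Z_\pm\subset\C_\pm$, and each $\zeta\in Z$ has a norming constant $c_\zeta\ne0$. Throughout, $q$ is the function reconstructed from the RH problem by \eqref{rec}, wherever that problem is solvable. Every Schwartz solution of \eqref{lpd} equals this function for as long as it exists. Thus the results apply to all global solutions, but do not presuppose one.

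Put
\[
\xi=x/t,\qquad f(\lambda)=\xi\lambda+\lambda^2-8\delta\lambda^4,\qquad \xi_c=(27\delta)^{-1/2}.
\]
For $|\xi|<\xi_c$ the real stationary points of $f$ are $\lambda_3<\lambda_2<\lambda_1$. For $|\xi|>\xi_c$ there is only one, $\lambda_1$. In both cases $f''(\lambda_l)$ has the sign $\tau_l=(-1)^l$. We call the stationary points and the eigenvalues \emph{nodes}, and abbreviate a subscript $\lambda_l$ to $l$.

A \emph{shift} $n$ assigns an integer $n_\zeta$ to each node, subject to
\[
\sum_\zeta n_\zeta=0,\qquad n_\zeta\in\{0,1\}\ \text{ on }Z_+,\qquad n_\zeta\in\{-1,0\}\ \text{ on }Z_-.
\]
An eigenvalue is \emph{high} if $n_\zeta$ is the larger of its two possible values, and \emph{low} otherwise. Given a shift, set
\begin{gather}
\beta_l=i\tau_l\vartheta(\lambda_l)+n_l,\qquad\kappa_l=\Re\beta_l,\qquad\kappa^+=\max_l\kappa_l,\qquad\kappa^-=\min_l\kappa_l,\notag\\
T(\lambda)=\exp\Bigl(i\int_{\{f'>0\}}\frac{\vartheta(s)\,ds}{s-\lambda}\Bigr)\prod_\zeta(\lambda-\zeta)^{-n_\zeta},\label{T}\\
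T_l=\lim_{\lambda\to\lambda_l}\bigl(\tau_l(\lambda_l-\lambda)\bigr)^{\beta_l}T(\lambda),\qquad
T_\zeta=\lim_{\lambda\to\zeta}(\lambda-\zeta)^{n_\zeta}T(\lambda)\quad(\zeta\in Z),\notag
\end{gather}
with principal powers. Each node carries two amplitudes. At a stationary point they are
\begin{equation}\label{ab}
\begin{aligned}
a_l&=\frac{i\,r_2(\lambda_l)\Gamma(1-\beta_l)}{\sqrt{2\pi}}\,e^{i\pi\tau_l(1-2\beta_l)/4}\,T_l^{2}\,|2tf''(\lambda_l)|^{\beta_l-1/2}e^{2itf(\lambda_l)},\\
b_l&=\frac{-i\,r_1(\lambda_l)\Gamma(1+\beta_l)}{\sqrt{2\pi}}\,e^{-i\pi\tau_l(1+2\beta_l)/4}\,T_l^{-2}\,|2tf''(\lambda_l)|^{-\beta_l-1/2}e^{-2itf(\lambda_l)}.
\end{aligned}
\end{equation}
At an eigenvalue let $\tilde c_\zeta=c_\zeta$ if $n_\zeta=0$ and $\tilde c_\zeta=1/c_\zeta$ otherwise, and put
\begin{equation}\label{abz}
(a_\zeta,b_\zeta)=\begin{cases}(\tilde c_\zeta T_\zeta^2e^{2itf(\zeta)},\,0),&\zeta\text{ high},\\
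(0,\,\tilde c_\zeta T_\zeta^{-2}e^{-2itf(\zeta)}),&\zeta\text{ low}.\end{cases}
\end{equation}
The natural sizes of the two families of amplitudes are
\[
w_a=\max\bigl\{t^{\kappa^+-1/2},\ |e^{2itf(\zeta)}|\ (\zeta\text{ high})\bigr\},\qquad
w_b=\max\bigl\{t^{-\kappa^--1/2},\ |e^{-2itf(\zeta)}|\ (\zeta\text{ low})\bigr\}.
\]
For a constant $C_0\ge1$, a shift is \emph{admissible} at $(x,t)$ if
\begin{equation}\label{adm}
w_aw_b\le C_0,\qquad \operatorname{dist}(\beta_l,\mathbb Z\setminus\{0\})\ge1/C_0\quad\text{for all }l.
\end{equation}
Finally let $\mathbf a=\operatorname{diag}(a_\zeta)$, $\mathbf b=\operatorname{diag}(b_\zeta)$ and $\mathbf 1=(1,\dots,1)^T$. Let $\mathbf C$ have the entries $1/(\zeta-\zeta')$ for distinct nodes $\zeta,\zeta'$, and zero diagonal. With $\operatorname{adj}$ denoting the adjugate matrix, define
\begin{equation}\label{DN}
\mathcal D_0=\det(I-\mathbf{CbCa}),\qquad \mathcal N_0=\mathbf 1^T\mathbf a\operatorname{adj}(I-\mathbf{CbCa})\,\mathbf 1 .
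\end{equation}

\begin{theorem}\label{main}
Let $q_0\in\mathcal S(\R)$ satisfy {\rm(A)}, and let $K\subset\R\setminus\{\pm\xi_c\}$ be compact.
\begin{itemize}
\item[\rm(i)] For all $t>1$ and $\xi\in K$ there is a shift with $w_aw_b\le1$. If $(r_1r_2)(\lambda_l)\neq0$ for all $l$ and all $\xi\in K$, this shift is admissible, with $C_0$ independent of $(x,t)$.
\item[\rm(ii)] Fix $\epsilon>0$ and $C_0\geq1$. For all large $t$, all $\xi\in K$ and every admissible shift there are numbers
\[
\mathcal D=\mathcal D_0+O(t^{-1+\epsilon}),\qquad \mathcal N=\mathcal N_0+O(w_at^{-1+\epsilon})
\]
such that the RH problem is solvable if and only if $\mathcal D\ne0$, and then
\begin{equation}\label{quot}
q(x,t)=-2i\,\mathcal N/\mathcal D .
\end{equation}
The estimates are uniform. For a fixed shift, $\mathcal D$ and $\mathcal N$ are continuous in $(x,t)$.
\end{itemize}
\end{theorem}

For each eigenvalue, $\Im f(\zeta)$ vanishes at exactly one value of $\xi$, which we call its \emph{velocity}. Away from the velocities, call a shift \emph{adapted} if the high eigenvalues are exactly those with $\Im f(\zeta)>0$.

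\begin{corollary}\label{cor}
Suppose in addition that $K$ contains no velocity. Let $n$ be an adapted shift such that $\kappa^+-\kappa^-<1$ and $\beta_l\notin\mathbb Z\setminus\{0\}$ on $K$. Then the RH problem is solvable for large $t$, and uniformly in $\xi\in K$
\begin{equation}\label{waves}
q(x,t)=-2i\sum_la_l+O\Bigl(t^{-3/2+\kappa^+}\bigl(t^{\kappa^+-\kappa^-}+t^\epsilon\bigr)\Bigr).
\end{equation}
If $Z=\emptyset$ and $|\Im\vartheta|<1/2$, this holds with $n=0$ on every compact $K\subset\R\setminus\{\pm\xi_c\}$.
\end{corollary}

Under the hypotheses of \cite{PC} we have $|\kappa_l|<1/6$, so the remainder in \eqref{waves} is $o(t^{-1})$. Each of the nine remainder bounds in \cite{PC} is of order $t^{-1}$ or larger.

Explicit solitons of the nonlocal NLS equation can blow up \cite{AM,Gen}, and its solutions can be continued past singularities by the RH problem \cite{RS3}. The zeros of $\mathcal D$ give blow-up criteria for general data. The first one needs no soliton at all.

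\begin{theorem}\label{blow}
Assume {\rm(A)}. Let $\xi_*\neq\pm\xi_c$, and let $(r_1r_2)(\lambda_l)\ne0$ at $\xi_*$ for all $l$. Suppose that one of the following holds.
\begin{itemize}
\item[\rm(a)] $0<|\xi_*|<\xi_c$ and $\xi_*$ is not a velocity. For some adapted shift and some labelling $\{j,l,m\}=\{1,2,3\}$ we have $\kappa_m<\kappa_j<\kappa_l=\kappa_m+1$ at $\xi_*$, and $\kappa_l-\kappa_m-1$ takes both signs in every neighbourhood of $\xi_*$.
\item[\rm(b)] $\xi_*$ is the velocity of exactly one eigenvalue $\zeta$. At $\xi_*$ the $\kappa_l$ are distinct modulo $1$, and $f(\zeta)\ne f(\lambda_l)$ for all $l$.
\end{itemize}
Then there are points $(x_k,t_k)$ with $t_k\to\infty$ and $x_k/t_k\to\xi_*$ such that $q$ is unbounded in every neighbourhood of each of them. In particular, \eqref{lpd} has no solution in $C^1([0,\infty);\mathcal S)$.
\end{theorem}

\begin{theorem}\label{sharp}
For every $c>1/2$ there is a real $q_0\in\mathcal S(\R)$ satisfying {\rm(A)}, with $Z=\emptyset$ and $\sup|\Im\vartheta|<c$, to which Theorem \ref{blow}{\rm(a)} applies. Hence the constant $1/2$ in Corollary \ref{cor} cannot be increased.
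\end{theorem}

\begin{remark}
For $n=0$ we have $\kappa_l=-(-1)^l\Im\vartheta(\lambda_l)$, whereas the arXiv version of \cite{PC} has the opposite sign. There the scalar jump is placed on $\{f'<0\}$. By \eqref{sign} below, the triangular factors decay only when it is placed on $\{f'>0\}$. Our sign agrees with \cite{RS1}, where the phase corresponding to $f$ is concave and the rate is $t^{-1/2+\Im\vartheta}$.
\end{remark}

We do not treat the transition regions at $\xi=\pm\xi_c$, nor rays without an admissible shift. The latter can occur only if $r_1r_2$ vanishes at a stationary point.

\medskip
\noindent\textbf{Organization of the paper:} Section 2 recalls the RH problem. In Section 3 we reduce it to a finite linear system and prove Theorem \ref{main} and Corollary \ref{cor}. Section 4 contains the proofs of Theorems \ref{blow} and \ref{sharp}.

\section{Inverse scattering transform and the RH problem}

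The facts in this section are standard; see \cite{BC} for the spectral problem and \cite{XT,PC} for equation \eqref{lpd}. The Lax pair has the form
\[
\Psi_x=(i\lambda\sigma_3+U)\Psi,\qquad\Psi_t=\bigl(i(\lambda^2-8\delta\lambda^4)\sigma_3+V\bigr)\Psi,\qquad U=\begin{pmatrix}0&q\\p&0\end{pmatrix}.
\]
Here $\sigma_3=\operatorname{diag}(1,-1)$, and $V$ is a traceless polynomial in $\lambda$, $q$, $p$ and their $x$-derivatives which vanishes for $q=p=0$. The Jost solutions $\Psi_\pm=\mu_\pm e^{itf\sigma_3}$ are determined by
\begin{equation}\label{volt}
\mu_\pm(x)=I+\int_{\pm\infty}^xe^{i\lambda(x-y)\sigma_3}U(y)\mu_\pm(y)e^{-i\lambda(x-y)\sigma_3}\,dy .
\end{equation}
The matrix $S=(s_{jk})$ in $\Psi_-=\Psi_+S$ has determinant $1$ and depends only on $q_0$ and $\lambda$. The functions $s_{22}$ and $s_{11}$ are analytic in $\C_+$ and $\C_-$ respectively, continuous up to $\R$, and tend to $1$ at infinity. Their zero sets are $Z_+$ and $Z_-$. Under (A), the reflection coefficients
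\[
r_1=s_{21}/s_{22},\qquad r_2=s_{12}/s_{11}
\]
are Schwartz functions, and $Q:=1-r_1r_2=1/(s_{11}s_{22})$ does not vanish on $\R$. We write $M^{(j)}$ for the $j$th column of a matrix $M$.

\medskip
\noindent\textbf{Riemann--Hilbert Problem.} \emph{Find $M(\lambda)$, analytic in $\C\setminus(\R\cup Z)$ and with continuous boundary values on $\R$, such that $M\to I$ as $\lambda\to\infty$ and}
\begin{equation}\label{jump}
M_+=M_-J\ \text{ on }\R,\qquad J=e^{itf\sigma_3}J_0e^{-itf\sigma_3},\qquad J_0=\begin{pmatrix}Q&r_2\\-r_1&1\end{pmatrix}.
\end{equation}
\emph{At each eigenvalue one column is analytic and the other has at most a simple pole, with}
\begin{equation}\label{res}
\begin{aligned}
\operatorname*{Res}_\zeta M^{(1)}&=c_\zeta e^{-2itf(\zeta)}M^{(2)}(\zeta),&&\zeta\in Z_+,\\
\operatorname*{Res}_\zeta M^{(2)}&=c_\zeta e^{2itf(\zeta)}M^{(1)}(\zeta),&&\zeta\in Z_-.
\end{aligned}
\end{equation}

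By Liouville's theorem there is at most one solution. When it exists we set
\begin{equation}\label{rec}
q(x,t)=-2i\lim_{\lambda\to i\infty}\lambda M_{12}(\lambda).
\end{equation}
Suppose that \eqref{lpd} has a solution in $C^1([0,t_*);\mathcal S)$. Then for all $x$ and all $t<t_*$ the RH problem is solved by $(\mu_+^{(1)}/s_{22},\mu_-^{(2)})$ in $\C_+$ and $(\mu_-^{(1)},\mu_+^{(2)}/s_{11})$ in $\C_-$, and \eqref{rec} returns that solution.

\section{The long-time behavior of the solution}

\subsection{Choice of the shift and factorization of the jump matrix}

We first prove Theorem \ref{main}(i). For $t>1$ the function
\[
\mathcal E(n)=\frac{\ln t}2\sum_l\kappa_l^2+\sum_{\zeta\in Z}n_\zeta\ln|e^{2itf(\zeta)}|
\]
attains a minimum on the set of shifts. Lowering $n_l$ by one multiplies $e^{-\mathcal E}$ by $t^{\kappa_l-1/2}$, and raising it multiplies $e^{-\mathcal E}$ by $t^{-\kappa_l-1/2}$. Lowering a high eigenvalue gives the factor $|e^{2itf(\zeta)}|$, and raising a low one gives $|e^{-2itf(\zeta)}|$.

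Take a minimizer. If $w_a$ and $w_b$ are attained at different nodes, lower the first and raise the second. The result is again a shift, so $w_aw_b\le1$. If they are attained at the same node, that node is a stationary point and $w_aw_b=1/t$. Finally,
\[
e^{2\pi i\tau_l\beta_l}=1-(r_1r_2)(\lambda_l).
\]
So if $(r_1r_2)(\lambda_l)\ne0$ on $K$, then $\beta_l$ keeps a positive distance from $\mathbb Z$. This proves (i).

For the rest of the section $n$ is admissible and $t$ is large. All estimates are uniform in $\xi\in K$. Since $t^{\kappa^+-\kappa^--1}\le w_aw_b\le C_0$, we have $\kappa^+-\kappa^-\le2$. The sum $\sum_ln_l=-\sum_{Z}n_\zeta$ is bounded, so only finitely many shifts occur. Consequently
\begin{equation}\label{sizes}
t^{-C}\le w_a,w_b\le t^C,\qquad a_\zeta=O(w_a),\qquad b_\zeta=O(w_b),\qquad a_\zeta b_\zeta=O(t^{-1}).
\end{equation}

Fix a small $\eta\in(0,1/4)$ and put $h=t^{-\eta}$. We write $\tO(y)$ for $O(yh^{-C})$ with an exponent $C$ that does not depend on $\eta$. At the end we choose $\eta$ so small that $\tO(t^{-1})=O(t^{-1+\epsilon})$. The symbol $O(t^{-\infty})$ means $O(t^{-k})$ for every $k$.

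Call a smooth function \emph{almost analytic} if its $\dbar$-derivative vanishes to infinite order on $\R$. Let $\chi$ be a smooth cutoff supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Writing $r_j(\lambda)=\int e^{i\lambda y}\check r_j(y)\,dy$ and inserting the factor $\chi(y\Im\lambda)$ gives the usual almost analytic extension of $r_j$ \cite[Ch.~3]{Zw}. It is rapidly decreasing on $|\Im\lambda|\le1$, together with all its derivatives, and
\begin{equation}\label{aa}
|\dbar r_j(\lambda)|\le C_k|\Im\lambda|^k(1+|\lambda|)^{-k}\qquad\text{for all }k.
\end{equation}
On a fixed narrower strip we extend $Q=1-r_1r_2$ and $\vartheta=-\frac1{2\pi}\ln Q$ accordingly. On this strip define $G$ by
\begin{equation}\label{G}
\begin{array}{c|cc}
&f'(\Re\lambda)<0&f'(\Re\lambda)>0\\ \hline
\Im\lambda>0&\begin{pmatrix}1&0\\r_1&1\end{pmatrix}&\begin{pmatrix}1&-r_2/Q\\0&1\end{pmatrix}\\
\Im\lambda<0&\begin{pmatrix}1&r_2\\0&1\end{pmatrix}&\begin{pmatrix}1&0\\-r_1/Q&1\end{pmatrix}
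\end{array}
\end{equation}
By the Plemelj formula, $T_+/T_-$ equals $Q$ where $f'>0$ and $1$ where $f'<0$. Hence
\begin{equation}\label{fact}
J_0=G_-(T_+/T_-)^{\sigma_3}G_+^{-1}\qquad\text{on }\R\setminus\{\lambda_l\}.
\end{equation}
Also $T\to1$ at infinity, because $\sum n_\zeta=0$ and the set $\{f'>0\}$ is bounded above.

\subsection{Transformations of the RH problem}

We construct matrices that have exactly the jump $J$, first away from the nodes and then near each of them. The following lemma makes them analytic.

\begin{lemma}\label{corr}
Let $\Omega\subset\C$ be open, and let $P\in C^1(\Omega\setminus\R)$ have determinant $1$. Suppose that $W=\mathbf 1_\Omega(\dbar P)P^{-1}$ is $O(t^{-\infty})$ in $L^1\cap L^3(\C)$. Then there is a continuous matrix $E=I+O(t^{-\infty})$ on $\C$, with $\det E=1$ and $E(\infty)=I$, such that $EP$ is analytic in $\Omega\setminus\R$.
\end{lemma}

\begin{proof}
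Consider the equation
\begin{equation}\label{E}
E(\lambda)=I-\frac1\pi\int_\C\frac{E(s)W(s)}{\lambda-s}\,dA(s).
\end{equation}
By H\"older's inequality, the integral operator maps $L^\infty$ into the continuous functions vanishing at infinity, with norm at most $C\|W\|_{L^1\cap L^3}$. So \eqref{E} is solved by a Neumann series. Then $\dbar E=-EW$, whence $\dbar(EP)=0$ in $\Omega\setminus\R$. Since $\operatorname{tr}W=0$, the function $\det E$ is entire and therefore equal to $1$.
\end{proof}

\emph{The outer region.} Let $\Omega$ be the set of points at distance more than $3h/2$ from all nodes. On $\Omega$ put
\[
P^{\rm out}=T^{\sigma_3}e^{itf\sigma_3}G_\chi^{-1}e^{-itf\sigma_3},\qquad G_\chi=I+\chi(\Im\lambda/h)(G-I).
\]
By \eqref{fact}, $P^{\rm out}$ has the jump $J$. Let $\lambda=s+iy\in\Omega$ with $|y|\le h$. Then $|s-\lambda_l|>h$ for all $l$, so $|f'(s)|\ge ch(1+|s|)$. Since $\Im f=yf'(s)+32\delta sy^3$, it follows that
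\begin{equation}\label{sign}
\operatorname{sgn}\Im f(\lambda)=\operatorname{sgn}\bigl(yf'(s)\bigr),\qquad|\Im f(\lambda)|\ge ch|y| .
\end{equation}
In each of the four cases of \eqref{G}, the exponential attached to the off-diagonal entry is therefore bounded by $e^{-cth|y|}$. In particular $P^{\rm out}\to I$ at infinity.

The derivative of the cutoff is supported where this exponential is $O(e^{-cth^2})$. The other terms of $\dbar G_\chi$ are controlled by \eqref{aa}, and $|T^{\pm1}|\le t^C$ on $\Omega$. Thus Lemma \ref{corr} applies. We set $M^{\rm out}=E^{\rm out}P^{\rm out}$. Since $W$ is supported in $|\Im\lambda|\le h$, equation \eqref{E} gives
\begin{equation}\label{outinf}
\lim_{\lambda\to i\infty}\lambda M^{\rm out}_{12}=O(t^{-\infty}).
\end{equation}

\emph{The eigenvalues.} For every node let $A_\zeta=\begin{pmatrix}0&a_\zeta\\b_\zeta&0\end{pmatrix}$. For $\zeta\in Z$ put
\[
M^\zeta=\Bigl(I+\frac{A_\zeta}{\lambda-\zeta}\Bigr)T^{\sigma_3}.
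\]
Condition \eqref{res} is equivalent to the analyticity of $M(M^\zeta)^{-1}$ at $\zeta$. This is immediate if $n_\zeta=0$. If $\zeta\in Z_+$ and $n_\zeta=1$, the column $M^{(1)}/T$ is analytic, with value $c_\zeta e^{-2itf(\zeta)}M^{(2)}(\zeta)/T_\zeta$ at $\zeta$. The column $TM^{(2)}$ has residue $T_\zeta M^{(2)}(\zeta)$, which is $a_\zeta$ times that value. These steps are reversible. The case $n_\zeta=-1$ follows by exchanging the columns.

\emph{The stationary points.} Fix $l$ and write $\tau=\tau_l$. Near $\lambda_l$ define a conformal map $\phi$ by
\[
\phi^2=4\tau\bigl(f-f(\lambda_l)\bigr),\qquad\phi'(\lambda_l)=-\tau|2f''(\lambda_l)|^{1/2},
\]
and let $z=\sqrt t\,\phi$. Then $tf=tf(\lambda_l)+\tau z^2/4$, and $\{f'>0\}$ corresponds to $z<0$. The angle $\psi=-\tau\arg z\in[-\pi,\pi]$ has the sign of $\Im\lambda$. We do not freeze the scattering data at $\lambda_l$. Instead we use the functions
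\[
\beta(\lambda)=i\tau\vartheta(\lambda)+n_l,\qquad g=T\phi^{\beta},\qquad d=e^{itf(\lambda_l)}Tz^\beta=e^{itf(\lambda_l)}t^{\beta/2}g,
\]
\[
u=\frac{r_2\Gamma(1-\beta)}{\sqrt{2\pi}}e^{-i\pi\tau(2\beta+1)/4},\qquad
v=\frac{r_1\Gamma(1+\beta)}{\sqrt{2\pi}}e^{-i\pi\tau(2\beta-1)/4}.
\]
From $Q=e^{2\pi i\tau\beta}$ and the reflection formula for $\Gamma$ we get
\begin{equation}\label{uv}
r_1r_2=-2i\tau e^{i\pi\tau\beta}\sin\pi\beta,\qquad uv=-i\tau\beta .
\end{equation}

\begin{lemma}\label{smooth}
On a fixed disc about $\lambda_l$, the functions $\beta,u,v,g^{\pm1}$ are almost analytic, and their derivatives of each order are uniformly bounded.
\end{lemma}

\begin{proof}
For $\beta,u,v$ this follows from \eqref{aa} and \eqref{adm}. Up to an analytic factor without zeros, $g$ equals $e^L$, where
\[
L=i\int_{\{f'>0\}}\frac{\vartheta(s)\,ds}{s-\lambda}+i\tau\vartheta(\lambda)\ln\phi(\lambda).
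\]
The two terms have the jumps $-2\pi\vartheta$ and $2\pi\vartheta$ on $\{f'>0\}$, and their logarithmic singularities at $\lambda_l$ cancel. So $L$ is uniformly bounded, and $\dbar L=i\tau(\dbar\vartheta)\ln\phi$ as distributions on the whole disc. The right-hand side is smooth and vanishes to infinite order on $\R$, because $\dbar\vartheta$ does. Interior regularity for $\dbar$ completes the proof.
\end{proof}

Let $D_\nu$ be the parabolic cylinder function, and define
\[
D_{\nu,k}(z)=e^{-i\pi\tau k\nu/4}D_\nu(e^{i\pi\tau k/4}z),\qquad
X_k=\begin{pmatrix}D_{-\beta,k}\\vD_{-\beta-1,k}\end{pmatrix},\qquad
Y_k=\begin{pmatrix}uD_{\beta-1,k}\\D_{\beta,k}\end{pmatrix}.
\]
For $|\lambda-\lambda_l|<3h$ put
\[
P^l=d^{\sigma_3}\Phi\,e^{-itf\sigma_3},\qquad
\Phi=\begin{cases}(X_3,Y_1),&\Im\lambda>0,\\(X_{-1},Y_{-3}),&\Im\lambda<0.\end{cases}
\]

\begin{lemma}\label{local}
We have $\det P^l=1$, $P^l_+=P^l_-J$ and $(\dbar P^l)(P^l)^{-1}=O(t^{-\infty})$. On the circle $|\lambda-\lambda_l|=2h$,
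\begin{equation}\label{match}
P^l(P^{\rm out})^{-1}=d^{\sigma_3}\begin{pmatrix}1+O(z^{-2})&u/z+O(z^{-3})\\v/z+O(z^{-3})&1+O(z^{-2})\end{pmatrix}d^{-\sigma_3}.
\end{equation}
\end{lemma}

\begin{proof}
We use the following classical facts \cite[9.246--9.248]{GR}:
\begin{gather}
D_\nu'(w)+\tfrac w2D_\nu(w)=\nu D_{\nu-1}(w),\qquad D_\nu'(w)-\tfrac w2D_\nu(w)=-D_{\nu+1}(w),\label{D1}\\
D_\nu(w)=e^{\pm i\pi\nu}D_\nu(-w)+\frac{\sqrt{2\pi}}{\Gamma(-\nu)}e^{\pm i\pi(\nu+1)/2}D_{-\nu-1}(\mp iw),\label{D2}\\
D_\nu(w)=w^\nu e^{-w^2/4}\bigl(1+O(w^{-2})\bigr),\qquad w\to\infty,\quad|\arg w|\le\tfrac{3\pi}4-c.\label{D3}
\end{gather}
The last one is locally uniform in $\nu\in\C$.

\emph{Jump.} In our notation \eqref{D2} gives
\[
D_{\nu,\pm1}=D_{\nu,\mp3}+\frac{\sqrt{2\pi}}{\Gamma(-\nu)}e^{\pm i\pi\tau(2\nu+3)/4}D_{-\nu-1,\mp1}.
\]
Take the upper signs with $\nu=\beta-1,\beta$, and the lower signs with $\nu=-\beta,-\beta-1$. By the definition of $u,v$ and by \eqref{uv}, the four resulting identities are
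\begin{equation}\label{stokes}
Y_1=Y_{-3}+r_2X_{-1},\qquad X_{-1}=X_3+r_1Y_1 .
\end{equation}
They say that $(X_3,Y_1)=(X_{-1},Y_{-3})J_0$, which is the required jump.

\emph{Asymptotics.} By \eqref{D3}, $D_{\nu,k}=z^\nu e^{-(i\tau)^kz^2/4}(1+O(z^{-2}))$ in closed subsectors of $|\psi-k\pi/4|<3\pi/4$. Hence, in closed subsectors of $0<|\psi|<\pi$,
\begin{equation}\label{asy}
\Phi=\begin{pmatrix}1+O(z^{-2})&u/z+O(z^{-3})\\v/z+O(z^{-3})&1+O(z^{-2})\end{pmatrix}z^{-\beta\sigma_3}e^{i\tau z^2\sigma_3/4}.
\end{equation}
By \eqref{G} and \eqref{stokes}, the product $\Phi G$ equals
\[
(X_{-1},Y_1)\ \text{ near }\psi=0,\qquad(X_3,Y_{-3}/Q)\ \text{ near }\psi=\pi,\qquad(X_3/Q,Y_{-3})\ \text{ near }\psi=-\pi .
\]
In the last two cases we expand the column divided by $Q$ at the angle $\psi-2\pi$ and $\psi+2\pi$ respectively. This produces the factor $e^{2\pi i\tau\beta}=Q$. So $\Phi G$ has the expansion \eqref{asy} within an angle $\pi/4$ of the real axis.

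Now $P^l(P^{\rm out})^{-1}=d^{\sigma_3}\Phi G_\chi e^{-itf\sigma_3}T^{-\sigma_3}$. Where $|\Im\lambda|\le h/2$ on the circle, we have $G_\chi=G$ and use the expansion of $\Phi G$. On the rest of the circle we use \eqref{asy}, together with $e^{itf\sigma_3}G_\chi e^{-itf\sigma_3}=I+O(e^{-cth^2})$. This proves \eqref{match}.

\emph{Determinant.} For fixed values of $\beta,u,v$, relations \eqref{D1} and \eqref{uv} give
\[
\partial_z\Phi=i\tau\begin{pmatrix}z/2&-u\\v&-z/2\end{pmatrix}\Phi.
\]
So $\det\Phi$ does not depend on $z$, and it equals $1$ by \eqref{asy}.

\emph{The $\dbar$-derivative.} By \eqref{D2} and \eqref{D3}, $|D_\nu(w)e^{w^2/4}|\le C(1+|w|)^C$ in the closed sector $|\arg w|\le3\pi/4$, locally uniformly in $\nu$. Cauchy's estimate gives the same bound for the $\nu$-derivative. All arguments occurring in $\Phi$ lie in this sector. Therefore $(P^l)^{\pm1}$ and the partial derivatives of $P^l$ with respect to $\beta,u,v,g$ are $O(t^C)$. As $z$ and $f$ are analytic, $\dbar$ acts only on $\beta,u,v,g$. By Lemma \ref{smooth}, their $\dbar$-derivatives are $O(h^k)$ on the disc for every $k$.
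\end{proof}

Lemma \ref{corr} now provides $E^l=I+O(t^{-\infty})$ such that $E^lP^l$ is analytic off $\R$ in the disc $|\lambda-\lambda_l|<3h$.

\subsection{Reduction to a model RH problem}

Write $[\alpha,\alpha']$ for any matrix on $|\lambda-\lambda_l|=2h$ of the form
\[
\begin{pmatrix}1+\tO(t^{-1})&\alpha+\tO(t^{\kappa_l-3/2})\\ \alpha'+\tO(t^{-\kappa_l-3/2})&1+\tO(t^{-1})\end{pmatrix},\qquad\alpha=\tO(t^{\kappa_l-1/2}),\quad\alpha'=\tO(t^{-\kappa_l-1/2}).
\]
When two such matrices are multiplied, their arguments add. Since $h\ln t\to0$, we have $|d|^2\asymp t^{\kappa_l}$ on the disc. Also $|z|\asymp h\sqrt t$ on the circle. So \eqref{match} becomes
\[
E^lP^l(M^{\rm out})^{-1}=\Bigl[\frac{\tilde a(\lambda)}{\lambda-\lambda_l},\frac{\tilde b(\lambda)}{\lambda-\lambda_l}\Bigr],\qquad
\tilde a=d^2u\,\frac{\lambda-\lambda_l}z,\quad\tilde b=d^{-2}v\,\frac{\lambda-\lambda_l}z .
\]
Inserting $g(\lambda_l)=T_l|2f''(\lambda_l)|^{\beta_l/2}$, we find that $\tilde a(\lambda_l)=a_l$ and $\tilde b(\lambda_l)=b_l$ are the amplitudes \eqref{ab}.

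The function $\tilde a$ is almost analytic, so its Taylor polynomials at $\lambda_l$ are polynomials in $\lambda$ alone. Its derivatives of order $m$ are $O(t^{\kappa_l-1/2}\ln^mt)$ on the disc. The same holds for $\tilde b$ with $-\kappa_l$ in place of $\kappa_l$. Expand both to a fixed degree $m>1/\eta$. We obtain polynomials $\pi_1,\pi_2$ in $\lambda$ such that
\[
E^lP^l(M^{\rm out})^{-1}=\Bigl[\frac{a_l}{\lambda-\lambda_l}+\pi_1,\ \frac{b_l}{\lambda-\lambda_l}+\pi_2\Bigr].
\]
We remove them by setting
\[
M^{\lambda_l}=\begin{pmatrix}1&-\pi_1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-\pi_2&1\end{pmatrix}E^lP^l .
\]

For every node define
\[
H_\zeta=w_a^{-\sigma_3/2}M^\zeta(M^{\rm out})^{-1}w_a^{\sigma_3/2},\qquad
\hat A_\zeta=\begin{pmatrix}0&a_\zeta/w_a\\w_ab_\zeta&0\end{pmatrix},\qquad B_\zeta=\frac{\hat A_\zeta}{\lambda-\zeta}.
\]
The matrix $H_\zeta$ has determinant $1$. It is analytic for $3h/2<|\lambda-\zeta|<3h$, since $M^\zeta$ and $M^{\rm out}$ have the same jump. Admissibility gives $t^{\kappa_l-1/2}\le w_a$ and $w_at^{-\kappa_l-1/2}\le w_aw_b\le C_0$. Together with \eqref{sizes}, this yields on $|\lambda-\zeta|=2h$
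\begin{equation}\label{H}
H_\zeta^{\pm1}=I\pm B_\zeta+\tO(t^{-1}),\qquad\hat A_\zeta=O(1),\qquad\hat A_\zeta^2=a_\zeta b_\zeta I=O(t^{-1}).
\end{equation}

Put $N=w_a^{-\sigma_3/2}M(M^{\rm out})^{-1}w_a^{\sigma_3/2}$. The original RH problem is equivalent to the following one.

\medskip
\noindent\textbf{Model RH Problem.} \emph{Find $N$, analytic outside the discs $|\lambda-\zeta|\le2h$ and with $N(\infty)=I$, such that for every node the boundary value of $NH_\zeta^{-1}$ extends analytically into the disc about $\zeta$.}
\medskip

Boundary values may be understood in the Hardy space $H^2$. Indeed, $H_\zeta$ is analytic near the circle, so any such solution continues analytically across it.

\subsection{Solving the model RH problem}

The matrices $B_\zeta$ need not be small, so we reduce the problem to a finite system. Consider one row of $N$, with an arbitrary value $\nu\in\C^{1\times2}$ at infinity. Write it as $\nu+\sum_\zeta e_\zeta$, where $e_\zeta$ lies in $H^2$ of the exterior of the disc about $\zeta$ and vanishes at infinity. We use normalized arc length on each circle. Put
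\begin{equation}\label{y}
y_\zeta=\nu+\sum_{\zeta'\ne\zeta}e_{\zeta'}(\zeta).
\end{equation}
The condition at $\zeta$ is that the row, multiplied by $H_\zeta^{-1}$, has no negative Laurent coefficients. By \eqref{H} it reads
\[
e_\zeta(I-B_\zeta)-y_\zeta B_\zeta=R'_\zeta(\nu,e),
\]
where $R'_\zeta$ is linear with norm $\tO(t^{-1})$. On and outside the circle, the matrix
\[
(I-B_\zeta)^{-1}=\frac{I+B_\zeta}{1-a_\zeta b_\zeta(\lambda-\zeta)^{-2}}
\]
is analytic and $\tO(1)$, and $B_\zeta(I-B_\zeta)^{-1}=B_\zeta+\tO(t^{-1})$. The conditions are therefore equivalent to
\begin{equation}\label{e}
e_\zeta=y_\zeta B_\zeta+R_\zeta(\nu,e),\qquad\|R_\zeta\|=\tO(t^{-1}).
\end{equation}

Regard $y=(y_\zeta)$ as a free parameter in \eqref{e}. For small $\eta$, a Neumann series gives a unique solution. It is linear in $(\nu,y)$ and satisfies $e_\zeta=y_\zeta B_\zeta+\tO(t^{-1})(|\nu|+|y|)$. Substitute it into \eqref{y}, and write $y_\zeta=(y_\zeta',y_\zeta'')$ and $\nu=(\nu',\nu'')$. We arrive at the equivalent finite system
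\begin{equation}\label{sys}
\left\{\begin{pmatrix}I&-w_a\mathbf{Cb}\\-w_a^{-1}\mathbf{Ca}&I\end{pmatrix}+\tO(t^{-1})\right\}\begin{pmatrix}y'\\y''\end{pmatrix}=\begin{pmatrix}\nu'\mathbf 1\\ \nu''\mathbf 1\end{pmatrix}+\tO(t^{-1}|\nu|).
\end{equation}
Let $\mathcal D$ be its determinant. The entries are bounded, so $\mathcal D=\mathcal D_0+\tO(t^{-1})$.

If $\mathcal D\neq0$, the choices $\nu=(1,0)$ and $\nu=(0,1)$ give a solution $N$. If $\mathcal D=0$, there is a solution $y\neq0$ with $\nu=0$. By \eqref{y} it gives a nonzero row solution $N^0$ that vanishes at infinity. If a matrix solution $N$ also existed, Liouville's theorem would give first $\det N=1$ and then $N^0N^{-1}=0$, a contradiction. So the RH problem is solvable exactly when $\mathcal D\ne0$.

Take $\nu=(1,0)$. By \eqref{rec}, \eqref{outinf} and \eqref{e},
\[
\frac{q}{-2i}=w_a\lim_{\lambda\to\infty}\lambda N_{12}+O(t^{-\infty})=\sum_\zeta a_\zeta y_\zeta'+\ell(y),
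\]
where $\ell$ is an affine function with coefficients $\tO(w_at^{-1})$. Let $\mathcal N$ be $\mathcal D$ times the right-hand side. By Cramer's rule, $\mathcal Dy$ is a polynomial in the entries of \eqref{sys}. Hence $\mathcal N$ is defined also when $\mathcal D=0$, the vector $\mathcal Dy$ is bounded, and
\[
\mathcal Dy'=\operatorname{adj}(I-\mathbf{CbCa})\mathbf 1+\tO(t^{-1}).
\]
This gives $\mathcal N=\mathcal N_0+\tO(w_at^{-1})$ and \eqref{quot}.

Finally, fix the shift. The matrices $W$ used in Lemma \ref{corr} depend continuously on $(x,t)$ in $L^1\cap L^3$, by dominated convergence. So the matrices $H_\zeta$, transplanted to the unit circle, are continuous in the supremum norm. The coefficients of \eqref{sys} and of $\ell$ are then continuous too. Theorem \ref{main} is proved.

\begin{proof}[Proof of Corollary \ref{cor}]
For an adapted shift the amplitudes of the eigenvalues are exponentially small. Thus $w_a=t^{\kappa^+-1/2}$ and $w_aw_b=t^{\kappa^+-\kappa^--1}\to0$, and the shift is admissible. From \eqref{DN},
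\[
\mathcal D_0=1+O(w_aw_b),\qquad\mathcal N_0=\sum_la_l+O(w_a^2w_b).
\]
Now \eqref{quot} gives \eqref{waves}. If $Z=\emptyset$ and $|\Im\vartheta|<1/2$, then $n=0$ has $|\kappa_l|<1/2$, so all the hypotheses hold.
\end{proof}

\section{Blow-up of the solution}

\subsection{Zeros of the denominator}

We prove Theorem \ref{blow}. In case (a), use the given shift and put $\zeta=\lambda_l$, $\zeta'=\lambda_m$.

In case (b), make $\zeta$ high, and make each other eigenvalue high exactly when $\Im f>0$ there. Among such shifts choose one that minimizes $\sum\kappa_l^2$ at $\xi_*$. Then $\kappa^+-\kappa^-\le1$, as in Section 3.1. Because the $\kappa_l$ are distinct modulo $1$, the inequality is strict and $\kappa^-$ is attained at a single index $m$. Put $\zeta'=\lambda_m$.

In both cases keep the shift fixed on a small closed interval $\mathcal U$ centred at $\xi_*$. By \eqref{ab} and \eqref{abz},
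\[
\Theta:=\frac{a_\zeta b_{\zeta'}}{(\zeta-\zeta')^2}=c_1(\xi)\,t^{c_2(\xi)}e^{2it(f(\zeta)-f(\zeta'))},
\]
where $c_1\neq0$ and $c_2$ are continuous on $\mathcal U$.

Let $t\to\infty$ with $\xi\in\mathcal U$ and $|\Theta|\asymp1$. Then $w_a\asymp|a_\zeta|$ and $w_b\asymp|b_{\zeta'}|$, while all other amplitudes are $o(w_a)$ and $o(w_b)$ respectively. In case (a) this follows from $\kappa_m<\kappa_j<\kappa_l$. In case (b) it follows from the uniqueness of $m$ and from
\[
|a_\zeta|\asymp|b_m|^{-1}\asymp t^{1/2+\kappa^-}\gg t^{\kappa^+-1/2}.
\]
So the shift is admissible. If only $a_\zeta$ and $b_{\zeta'}$ are retained, \eqref{DN} gives $\mathcal D_0=1+\Theta$ and $\mathcal N_0=a_\zeta$. Theorem \ref{main} therefore yields, uniformly in this regime,
\begin{equation}\label{two}
\mathcal D=1+\Theta+o(1),\qquad\mathcal N=a_\zeta(1+o(1))\ne0 .
\end{equation}

Write $\Theta=e^{\rho+i\omega}$ with continuous real $\rho$ and $\omega$. At fixed $\xi$, the derivative $\partial_t\rho$ is bounded and
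\[
\partial_t\omega=2\Re\bigl(f(\zeta)-f(\zeta')\bigr)+O(t^{-1}).
\]
This is bounded away from zero for small $\mathcal U$ and large $t$. In case (b) that is a hypothesis, since $f(\zeta)$ is real at $\xi_*$. In case (a), the critical values at adjacent stationary points differ by monotonicity. Moreover $f(\lambda_1)-f(\lambda_3)$ vanishes only at $\xi=0$, since its $\xi$-derivative is $\lambda_1-\lambda_3>0$.

Let $k$ be an odd integer of large modulus, with the sign of $\partial_t\omega$. For $\xi\in\mathcal U$ and $|s|\le\pi/2$, the equation $\omega=k\pi+s$ determines a time $t\asymp|k|$ that is continuous in $(\xi,s)$. In these coordinates $|\rho(\xi,s)-\rho(\xi,0)|\le C_1$, with $C_1$ independent of $k$. Also
\[
\rho=\begin{cases}(\kappa_l-\kappa_m-1)\ln t+O(1)&\text{in case (a)},\\-2t(\xi-\xi_*)\Im\zeta+O(\ln t)&\text{in case (b)}.\end{cases}
\]
So there are $\xi_\pm\in\mathcal U$ with $\rho(\xi_\pm,0)\to\pm\infty$ as $|k|\to\infty$. By continuity, $\mathcal U$ contains an interval $\mathcal U_k$ on which $|\rho(\xi,0)|\le C_1+1$, and at whose two ends $\rho(\xi,0)$ takes the two values $\pm(C_1+1)$.

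On the rectangle $\mathcal U_k\times[-\pi/2,\pi/2]$, formula \eqref{two} holds and $1+\Theta=1-e^{\rho+is}$. We have $\rho\ge1$ on one side of the rectangle, $\rho\le-1$ on the opposite side, and $s=\pm\pi/2$ on the other two. Along the boundary, $1+\Theta$ thus has winding number $\pm1$ and modulus at least $1-e^{-1}$. For large $|k|$, the continuous function $\mathcal D$ has the same winding number. It therefore vanishes somewhere inside the rectangle and nowhere on its boundary.

Take a boundary point of the zero set of $\mathcal D$. Since $\mathcal N\ne0$ there, \eqref{quot} shows that $q$ is unbounded near this point. Letting $\mathcal U$ shrink and $|k|\to\infty$ gives the required sequence. A solution in $C^1([0,\infty);\mathcal S)$ would be locally bounded and equal to \eqref{rec}, so none exists. Theorem \ref{blow} is proved.

\subsection{Initial data at the threshold}

We prove Theorem \ref{sharp}. Take a real, nonzero $\gamma\in C_c^\infty(0,\infty)$, and put
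\[
\hat\gamma(\lambda)=\int_0^\infty e^{-2i\lambda x}\gamma(x)\,dx,\qquad\varphi=\frac1{2\pi}\Im(\hat\gamma^2).
\]
The function $\hat\gamma$ is entire, and it decreases rapidly in $\overline{\C_-}$ together with its derivatives. On $\R$ the function $\varphi$ is odd and real analytic. It is not identically zero there, by the maximum principle in $\C_-$.

After a dilation of $\gamma$, the maximum $\mu$ of $|\varphi|$ on $\R$ is attained at $\pm(16\delta)^{-1/2}$. These are the points $\lambda_1,\lambda_3$ for $\xi=0$. Multiplying $\gamma$ by a constant, we can give $\mu$ any value in $(0,1)$.

By the maximum principle, $|\Im(\hat\gamma^2)|<2\pi$ in $\overline{\C_-}$. So $(e^{\hat\gamma^2}-1)/\hat\gamma^2$ has no zeros there, and we may define
\[
F=\hat\gamma\,\Bigl(\frac{e^{\hat\gamma^2}-1}{\hat\gamma^2}\Bigr)^{1/2},
\]
with the root tending to $1$ at infinity. This function is analytic and rapidly decreasing in $\C_-$, belongs to $\mathcal S$ on $\R$, and satisfies $F^*(-\lambda^*)=F(\lambda)$. By the Paley--Wiener theorem, $F=\int e^{-2i\lambda x}q_0(x)\,dx$ for a real $q_0\in\mathcal S$ that vanishes for $x\le0$.

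For these data $U$ is strictly lower triangular on $x<0$ and strictly upper triangular on $x>0$. Hence \eqref{volt} gives
\[
S=\begin{pmatrix}1&F\\0&1\end{pmatrix}\begin{pmatrix}1&0\\F&1\end{pmatrix},\qquad s_{11}=1+F^2=e^{\hat\gamma^2},\qquad s_{22}=1 .
\]
Thus (A) holds, $Z=\emptyset$, and $\vartheta=\hat\gamma^2/(2\pi)$, so that $\sup|\Im\vartheta|=\mu$. The product $r_1r_2=F^2e^{-\hat\gamma^2}$ vanishes only at the zeros of $\hat\gamma$, which are isolated. For $n=0$,
\[
\kappa_1=\varphi(\lambda_1),\qquad\kappa_2=-\varphi(\lambda_2),\qquad\kappa_3=\varphi(\lambda_3).
\]

The function $\Delta(\xi)=|\kappa_1-\kappa_3|/\mu$ does not depend on $\mu$ and is real analytic near $0$. We have $\Delta(0)=2$, and $\Delta(\xi)<2$ for small $\xi\ne0$, because the maxima of $|\varphi|$ are isolated. So $\Delta$ is strictly decreasing on some interval $(0,\xi_0)$.

Choose $\xi_*$ in this interval with $\hat\gamma(\lambda_l(\xi_*))\ne0$ for $l=1,2,3$, and set $\mu=1/\Delta(\xi_*)$. Then $|\kappa_1-\kappa_3|-1$ changes sign at $\xi_*$. As $\xi_*\to0$, we have $\mu\to1/2$, $\kappa_2(\xi_*)\to0$, and $\kappa_1(\xi_*),\kappa_3(\xi_*)$ tend to $1/2$ and $-1/2$ in some order. For small $\xi_*$ it follows that $\mu<\min\{c,1\}$ and that condition (a) of Theorem \ref{blow} holds. Theorem \ref{sharp} is proved.

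\begin{remark}
The same family shows that radiation alone can grow. Take $\mu\in(1/2,1)$, and dilate $\gamma$ so that $\varphi(\lambda_1(\xi))=\mu$ for some $\xi$ with $|\xi|>\xi_c$. Then Corollary \ref{cor} gives $|q(\xi t,t)|\asymp t^{\mu-1/2}\to\infty$ for the function \eqref{rec}.
\end{remark}

\end{document}
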